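\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Tr{\operatorname{Tr}}
\def\En{{\cal E}}
\def\cB{{\cal B}}
\def\al{\alpha}
\begin{document}
\title{The charge radius of a cluster of D0branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutperle and Periwal have argued that Dbrane charge cannot be confined below a critical radius, and that this amounts to an uncertainty relation for the charge. We prove such a relation, in a local form, in the matrix quantum mechanics of D0branes. In any state of mean energy $E$, the charge $n$ in a ball of radius $r$, counted by the strings stretched to a probe at its centre, obeys
$\langle n^3\rangle^{1/3}\le C\,[1+r^3/(g\al'^{3/2})+(Er^2/(g\sqrt{\al'}))^{1/3}]$.
The constant depends neither on the total number of branes nor on the state of those outside the ball. Earlier exact bounds constrain only the size of the whole system. It follows that compressing any large cluster of $n$ D0branes below a radius of order $\sqrt{\al'}(gn)^{1/3}$ costs an energy of order $g\sqrt{\al'}\,n^3/r^2$, and this order is attained. In the bound state, such dense clusters occur with probability at most $e^{-n^2/C}$.
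\end{abstract}
\maketitle

Gutperle and Periwal\cite{gp} proposed that $N$ units of D$p$brane charge have a least radius, of order $\sqrt{\al'}(gN)^{1/(9-p)}$. They treated the vacuum as a brane--antibrane pair with a tachyon condensate\cite{sen}, and assumed that the mode separating the pair survives with a finite mass. The tachyon vacuum has since been shown to have no open string excitations, in the bosonic and cubic superstring field theories\cite{es}, so this premise is in doubt. The question of how tightly Dbrane charge can be packed remains. In this paper we prove a bound on the packing for $p=0$.

We work in the supersymmetric matrix quantum mechanics that describes D0branes at low energy\cite{dhn,dkps,bfss}. Within that model we make no approximation and no assumption about the state.

Several exact results on size are known there. Polchinski\cite{pol} used the virial theorem to show that the bound state of $N$ D0branes is at least as large as $\sqrt{\al'}(gN)^{1/3}$. Lin\cite{lin} bounded $\langle\Tr X^2\rangle$ from below at any energy, and the matrix bootstrap has sharpened the ground state bounds considerably\cite{lz,bdlsz}. The work closest to ours is that of Muramatsu\cite{mur1,mur2}. He compared Hardy's inequality with the largest possible fermionic energy, and so bounded the probability that $\Tr X^2$ is small. At zero energy this probability is exponentially small in $N^2$.

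All these results concern traces over all $N$ branes. A single distant brane makes $\Tr X^2$ as large as we please, so they do not limit how much charge can collect in a given place. Nor can they be applied to a block of the matrices. The block changes with the configuration, and it is coupled to arbitrarily many other branes, whose fermionic energy can be arbitrarily negative. We shall obtain a bound that holds for a cluster in the presence of any number of other branes.

Since the matrices do not commute, we must say what is meant by the charge in a ball. We use the operator that governs the bosonic strings stretched to a probe D0brane at $x\in{\mathbb R}^9$\cite{probe},
\begin{equation}
\Delta_x=\sum_{I=1}^9(X_I-x_I)^2,\qquad
n(x,r)=\#\{\hbox{eigenvalues of $\Delta_x$ not exceeding $r^2$}\}.
\end{equation}
This count is gauge invariant. For commuting matrices it is the number of branes within distance $r$ of $x$. In general it includes the spreading of each brane by the strings attached to it, as $\Tr X^2$ does.

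We measure lengths in units of $\ell=(2\pi g)^{1/3}\sqrt{\al'}$ and energies in units of $g\sqrt{\al'}/\ell^2$. The Hermitian $N\times N$ matrices $X_I,P_I,\theta_\al$ obey
\[
[(X_I)_{ij},(P_J)_{kl}]=i\delta_{IJ}\delta_{il}\delta_{jk},\qquad
\{(\theta_\al)_{ij},(\theta_\beta)_{kl}\}=\delta_{\al\beta}\delta_{il}\delta_{jk}.
\]
With real symmetric $16\times16$ matrices $\gamma^I$, the supercharges and the energy are
\begin{equation}
Q_\al=\Tr\Big((\gamma^I\theta)_\al P_I-\frac i2(\gamma^{IJ}\theta)_\al[X_I,X_J]\Big),\qquad
\En[\Psi]=\frac1{16}\sum_\al\|Q_\al\Psi\|^2 .
\end{equation}
Thus $\En$ is the expectation value of $\frac12\Tr P_IP_I-\frac14\Tr[X_I,X_J]^2$ plus the Yukawa term. States of finite energy are the limits, in the norm $(\|\Psi\|^2+\En[\Psi])^{1/2}$, of smooth wave functions of compact support. We shall not need the Gauss law, so all bounds hold for gauge invariant states in particular.

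Our result is the following. {\it There is an absolute constant $C$ such that, for the groups U($N$) and SU($N$), for all $N$, $x$ and $r>0$, and for every normalized state of mean energy $E$,}
\begin{align}
\big\langle n(x,r)^3\big\rangle&\le C\,(1+r^9+r^2E),\label{main}\\
\big\langle \sup_x n(x,r)^3\big\rangle&\le C\,\big((\log 2N)^{3/2}+r^9+r^2E\big).\label{sup}
\end{align}
{\it In a normalized eigenstate of the SU($N$) model with energy $E$,}
\begin{equation}
{\rm Prob}\big(n(x,r)\ge n\big)\le e^{-n^2/C}\qquad\hbox{\it whenever}\qquad n^3\ge C(1+r^9+r^2E),\label{tail}
\end{equation}
{\it and the same holds for $\sup_xn(x,r)$, with $(\log2N)^{3/2}$ in place of $1$.}

The idea is to isolate the kinetic energy $K$ of the strings near the probe. The uncertainty principle makes $K$ large if the ball is crowded. Supersymmetry bounds $K$ from above, through the anticommutator of $Q_\al$ with a suitable operator, as in the bootstrap\cite{lz}. Here that operator is weighted by resolvents of $\Delta_x$, which suppress the distant branes. The main work is to bound the derivatives of these weights with no factor of $N$.

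We begin with U($N$), where a translation sets $x=0$. We write $\lesssim$ for an inequality up to an absolute constant. The operator, trace and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Put $R_c=(\Delta_0+c)^{-1}$ and fix $0<a\le b$. Let $\Psi$ be smooth, normalized and compactly supported, and let $\mu,\nu,\kappa$ be numbers such that on its support
\[
\Tr R_a\le\mu,\qquad \Tr R_a^{1/2}\le\nu,\qquad \Tr R_a^2\le\kappa .
\]
The pair $(u,v)$ will stand for either $(R_a,R_b)$ or $(R_b,R_a)$. We shall constantly use
\begin{equation}
\|X_Iu^{1/2}\|\le1,\quad \|u\|\le\|u\|_2\le\Tr u\le\mu,\quad
\Tr u^{1/2}\le\nu,\quad \Tr u^2\le\kappa,\quad \Tr uv\le\mu/b .\label{basic}
\end{equation}
The errors will be measured by
\begin{equation}
\Xi=\mu^3+\nu^2\mu/b,\qquad \Lambda=\Xi+\kappa(\nu^2+b\mu^2).
\end{equation}

Let $(P_I\Psi)$ be the matrix whose entries are the vectors $(P_I)_{ij}\Psi$. For any matrix $y$ of vectors put $\|y\|^2=\sum_{ik}\|y_{ik}\|^2$. The weighted kinetic energy is
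\begin{equation}
K=\sum_I\sum_{(u,v)}\|u^{1/2}(P_I\Psi)v^{1/2}\|^2=\langle P_s\Psi,w_{st}P_t\Psi\rangle .
\end{equation}
In the last expression $s,t$ label the $9N^2$ real coordinates. The real positive matrix $w_{st}$ represents the map $Y\mapsto R_aYR_b+R_bYR_a$, acting on each of the nine matrices.

The first step is a lower bound on $K$. For any $\rho>0$ we claim that
\begin{equation}
K\ge2kz^2\qquad\hbox{if}\quad \Tr R_\rho R_a\ge k\quad\hbox{and}\quad\Tr R_b^{1/2}\ge z\ge0\quad\hbox{on the support of }\Psi.\label{hardy}
\end{equation}
Put $f=R_\rho R_a$ and $h=R_b^{1/2}$, and consider the vector field $\xi_I=fX_Ih+hX_If$. Expanding $\|w^{1/2}\nabla\Psi+zw^{-1/2}\xi\Psi\|^2\ge0$ gives
\begin{equation}
K\ge\big\langle z\,{\rm div}\,\xi-z^2\,\xi\cdot w^{-1}\xi\big\rangle.\label{square}
\end{equation}
At a given point, diagonalize $\Delta_0$ and call its eigenvalues $d_i$. Put $s_{jk}=\sum_I|(X_I)_{jk}|^2$, so that $\sum_ks_{jk}=d_j$. The Cauchy--Schwarz inequality gives
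\[
\xi\cdot w^{-1}\xi\le2\sum_{ij}s_{ij}\,(d_i+a)f_i^2\le2\Tr f .
\]

To compute the divergence, let $f[ij]=(f_i-f_j)/(d_i-d_j)$, with the derivative understood when $d_i=d_j$. Define $h[ij]$ likewise, and let $x_i$ be the vector with components $(X_I)_{ii}$. Since $(\delta f)_{ij}=f[ij](\delta\Delta_0)_{ij}$,
\[
\tfrac12{\rm div}\,\xi=9\sum_{ij}f_ih_j+\sum_{ij}\big(f[ij]h_j+f_ih[ij]\big)x_i\cdot x_j
+\sum_{ijk}\big(f[ik]h_js_{jk}+f_ih[kj]s_{ik}\big).
\]
As functions of the eigenvalue, $f$ and $h$ are convex and decreasing. Hence $f[ik]$ and $h[kj]$ are negative, and their moduli decrease with $d_k$. For any two decreasing functions $\phi,\phi'$ one has $\sum s_{jk}\phi_j\phi'_k\le\sum d_j\phi_j\phi'_j$, because $\sum s_{jk}(\phi_j-\phi_k)(\phi'_j-\phi'_k)\ge0$. Using also $|x_i|^2\le d_i$, we find
\[
\tfrac12{\rm div}\,\xi\ge\sum_{ij}\Big[9f_ih_j-\big(|f[ij]|h_j\sqrt{d_j}+f_i|h[ij]|\sqrt{d_i}\big)\big(\sqrt{d_i}+\sqrt{d_j}\big)\Big].
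\]
The term with $h[ij]$ is at most $f_ih_j$, since $|h[ij]|=h_ih_j/(h_i^{-1}+h_j^{-1})$ and $\sqrt{d_i}\le h_i^{-1}$.

For the term with $f[ij]$, combine $(i,j)$ with $(j,i)$ and suppose that $t=d_i/d_j\le1$. The functions $d^2f$ and $\sqrt d\,h$ are increasing. Thus $f_j\ge t^2f_i$ and $|f[ij]|d_j\le(1+t)f_i$, and the two terms add up to at most
\[
4(1+t)f_ih_j\le6(1+t^2)f_ih_j\le6(f_ih_j+f_jh_i).
\]
Coincident eigenvalues are covered by continuity. Therefore $\frac12{\rm div}\,\xi\ge(9-1-6)\Tr f\Tr h$, and eq.~(\ref{square}) gives eq.~(\ref{hardy}).

The upper bound on $K$ needs some estimates on fermions. Let $\theta,\theta'$ be fermion matrices with the normalization above, either equal or mutually anticommuting. For numerical matrices $A,B,V,W$,
\begin{equation}
\|\Tr A\theta\|\le\|A\|_2,\qquad
\sum_{ik}\|(V\theta W)_{ik}\|^2\le\|V\|_2^2\|W\|_2^2,\qquad
\|\Tr\theta A\theta'B\|\le\|A\|_1\|B\|_1 .\label{easy}
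\end{equation}
The first bound holds because the anticommutator of $\Tr A\theta$ with its adjoint is $\|A\|_2^2$. The second applies the first to each entry. The third follows from the singular value decompositions of $A$ and $B$, for either order of the two fermion operators.

We also need a finer bound, which is a weighted version of the four-fermion bounds of \cite{lin,lz}. Put $[A|\sigma]=\|A\|_1\|\sigma\|_2+\|A\|_2\|\sigma\|_1$. If $Z=V\theta A\theta'W$, $\sigma=V^\dagger V$ and $\sigma'=WW^\dagger$, then
\begin{equation}
\Big\|\sum_{ik}Z_{ik}Z_{ik}^\dagger\Big\|\lesssim[A|\sigma]\,[A|\sigma'].\label{casimir}
\end{equation}
To see this, write the sum as $T=\Tr(\theta A\theta'\sigma'\theta'A^\dagger\theta\sigma)$. Let $T'=\Tr(\theta'\sigma'\theta'A^\dagger\theta\sigma\theta A)$, and put $\epsilon=1$ if $\theta=\theta'$ and $\epsilon=0$ otherwise. Anticommuting the first fermion through the other three gives
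\[
T+T'=\epsilon\Tr A\,\Tr(\theta'A^\dagger\theta\sigma\sigma')
-\epsilon\Tr(A\theta'\sigma')\Tr(A^\dagger\theta\sigma)
+\Tr\sigma\,\Tr(\theta'\sigma'\theta'A^\dagger A).
\]
By eq.~(\ref{easy}), $\|T+T'\|\le2[A|\sigma][A|\sigma']$. In the special case $\theta'=\theta$, $\sigma'=\sigma$, $A\ge0$, both $T$ and $T'$ are positive operators, so each is at most $2[A|\sigma]^2$.

In general write $A=|A^\dagger|^{1/2}U|A|^{1/2}$ with $U$ unitary. Then $T'=\Tr Y'Y$, where
\[
Y'=|A|^{1/2}\theta'\sigma'\theta'|A|^{1/2},\qquad Y=U^\dagger|A^\dagger|^{1/2}\theta\sigma\theta|A^\dagger|^{1/2}U .
\]
The special case bounds $\Tr Y^2$ and $\Tr Y'^2$. The Cauchy--Schwarz inequality then gives $\|T'\|\le2[A|\sigma][A|\sigma']$, and eq.~(\ref{casimir}) follows. Reversing the order of the fermion operators turns $Z$ into $-Z+\epsilon(\Tr A)VW$, which obeys the same bound.

Now let $\Pi=u^{1/2}(P_I\Psi)v^{1/2}$, so that $\|\Pi\|^2\le K$. For either order of the fermion operators, eq.~(\ref{casimir}) implies
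\begin{equation}
\big|\langle\Psi,\Tr(\theta A\theta'W\Pi V)\rangle\big|\lesssim
\sup\big([A|V^\dagger V][A|WW^\dagger]\big)^{1/2}K^{1/2}.\label{word}
\end{equation}
Here $A,V,W$ may depend on $X$, and the supremum is over the support of $\Psi$.

One kind of term cannot be handled in this way, because a fermion index is summed over all branes with no damping. Fix $I,J$ and abbreviate $X=X_J$, $X'=X_I$, $P=P_I$. The quantities in question are
\[
y=u^{1/2}\theta Xu\,(P\Psi)\,v^{1/2},\qquad
\tilde y=v^{1/2}\,(P\Psi)\,uX\theta u^{1/2},
\]
where $\theta$ acts on the vector $P\Psi$. A term by term estimate would lose a factor of $N$. Integrating by parts, as one does to square a Dirac operator, we shall show instead that
\begin{equation}
\|y\|^2+\|\tilde y\|^2\lesssim\mu\,(K+\Xi).\label{dirac}
\end{equation}

Put $G=u^{1/2}\theta Xu$. Suppressing the indices $m,m',k,k'$ on the left, define
\[
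M=\sum_i(G_{im})^\dagger G_{im'}\,v_{k'k},\qquad
\tilde M=\sum_iG_{im'}(G_{im})^\dagger\,v_{k'k}.
\]
Then $\|y\|^2=\langle P_{km}MP_{m'k'}\rangle$ and $\|\tilde y\|^2=\langle P_{m'k'}\tilde MP_{km}\rangle$. The sum $M^0=M+\tilde M=(\Tr u)(uX^2u)_{mm'}v_{k'k}$ contains no fermions. Since the momenta commute,
\begin{equation}
\|y\|^2+\|\tilde y\|^2=\|(\Tr u)^{1/2}Xu(P\Psi)v^{1/2}\|^2+{\cal J}+\tilde{\cal J}-{\cal J}^0,\label{lich}
\end{equation}
where
\[
{\cal J}=\langle[P_{km},M]P_{m'k'}\rangle,\qquad
\tilde{\cal J}=\langle[P_{m'k'},\tilde M]P_{km}\rangle,\qquad
{\cal J}^0=\langle[P_{km},M^0]P_{m'k'}\rangle .
\]
The first term on the right of eq.~(\ref{lich}) is at most $\mu K$.

To evaluate $\cal J$, note that $M=(uX\theta u\theta Xu)_{mm'}v_{k'k}$, that $P_{km}=-i\partial/\partial X'_{mk}$, and that $\delta u=-u(X'\delta X'+\delta X'X')u$. Each derivative splits the word into two traces. The table lists all the terms, up to phases, in the order of the factor that is differentiated. The third and sixth rows occur only for $I=J$. The bounds follow from eqs.~(\ref{basic}) and (\ref{easy}), with $\tau=(\mu/b)^{1/2}$.
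\[
\begin{array}{c|l|l|l|l}
\hbox{factor}&\hbox{first trace}&\hbox{second trace}&\hbox{bound on first}&\hbox{bound on second}\\ \hline
u&\Tr uX'&\Tr v^{1/2}uX\theta u^{1/2}y&\nu&\tau\mu^{1/2}\|y\|\\
u&\Tr u&\Tr v^{1/2}X'uX\theta u^{1/2}y&\mu&\mu\|y\|\\
X&\Tr u&\Tr v^{1/2}\theta u^{1/2}y&\mu&\mu\|y\|\\
u&\Tr uX\theta uX'&\Tr v^{1/2}u^{1/2}y&\mu&\mu\|y\|\\
u&\Tr uX\theta u&\Tr v^{1/2}X'u^{1/2}y&\mu^{3/2}&\mu^{1/2}\|y\|\\
X&\Tr uX\theta u\theta&\Tr v^{1/2}u^{1/2}\Pi&\mu\nu&\tau K^{1/2}\\
u&\Tr uX\theta u\theta XuX'&\Tr v^{1/2}u^{1/2}\Pi&\mu\nu&\tau K^{1/2}\\
u&\Tr uX\theta u\theta Xu&\Tr v^{1/2}X'u^{1/2}\Pi&\mu^2&\mu^{1/2}K^{1/2}\\
v&\Tr v&\Tr v^{1/2}X'uX\theta u^{1/2}y&\mu&\mu\|y\|\\
v&\Tr X'v&\Tr v^{1/2}uX\theta u^{1/2}y&\nu&\tau\mu^{1/2}\|y\|
\end{array}
\]
Since $\Xi=\mu^3+\nu^2\tau^2$, we obtain
\begin{equation}
|{\cal J}|\lesssim(\mu\Xi)^{1/2}\|y\|+\mu(\Xi K)^{1/2}.\label{J}
\end{equation}

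Transposing all matrices exchanges $y$ with $\tilde y$ and $\cal J$ with $\tilde{\cal J}$, and it preserves $K$. So eq.~(\ref{J}) also holds for $\tilde{\cal J}$ and $\tilde y$. For ${\cal J}^0$, apply eq.~(\ref{J}) to $\Psi\otimes\varphi$, with $\theta$ replaced by a copy acting on an auxiliary Fock space, and average $\varphi$ over an orthonormal basis of that space. The average of $M$ is $M^0/2$. The average of $\cal J$ is therefore ${\cal J}^0/2$, and that of $\|y\|^2$ is at most $\mu K/2$. Hence $|{\cal J}^0|\lesssim\mu(\Xi K)^{1/2}$. Inserting these bounds in eq.~(\ref{lich}), and absorbing the terms linear in $\|y\|$ and $\|\tilde y\|$, proves eq.~(\ref{dirac}).

We can now use supersymmetry. For fixed $\al$ the nine matrices $\psi_I=(\gamma^I\theta)_\al$ are independent fermion matrices, since $(\gamma^I\gamma^J)_{\al\al}=\delta^{IJ}$. In real coordinates, $\{\psi_s,\psi_t\}=\delta_{st}$. Write $Q_\al=D_\al+\Phi_\al$ with $D_\al=\psi_sP_s$, and define the symmetric operator
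\[
\cB_\al=\psi_s\eta_s,\qquad \eta_s=\tfrac12\{w_{st},P_t\}.
\]
Splitting $\psi_s\psi_t$ into its symmetric and antisymmetric parts gives two exact identities,
\begin{align}
\langle\{D_\al,\cB_\al\}\rangle&=K-{\rm Im}\,\langle\Psi,\psi_t\psi_s(\partial_sw_{tl})P_l\Psi\rangle,\label{DB}\\
\|\cB_\al\Psi\|^2&=\tfrac12\sum_s\|\eta_s\Psi\|^2+\tfrac12{\rm Im}\,\langle\Psi,[\psi_s,\psi_t]w_{ss'}(\partial_{s'}w_{tl})P_l\Psi\rangle .\label{BB}
\end{align}

The operator $\psi_s\partial_s$ turns $u$ into $-u(X_J\psi_J+\psi_JX_J)u$. Up to signs and the order of the fermion operators in the second word, the last term of eq.~(\ref{DB}) is thus a sum over $I$, $J$ and $(u,v)$ of
\[
\Tr(\psi_I\,uX_J\,\psi_J\,u^{1/2}\Pi v^{1/2}),\quad
\Tr(\psi_J\,X_Jv\,\psi_I\,u^{1/2}\Pi v^{1/2}),\quad
\Tr(v^{1/2}\psi_Iu^{1/2}y),\quad
\Tr(v^{1/2}\psi_Iu^{1/2}\tilde y').
\]
Here $\theta=\psi_J$ in $y$, and $\tilde y'$ is $\tilde y$ with $u$ and $v$ exchanged. The first two words have the form (\ref{word}), with $\|A\|_1\le\nu$ and $\|A\|_2\le\mu^{1/2}$. For these, $[A|R_b]\lesssim\Xi^{1/2}$ and $[A|R_a]\lesssim\Lambda^{1/2}$. By eqs.~(\ref{easy}) and (\ref{dirac}), the last two words contribute $\lesssim\mu^{3/2}(K+\Xi)^{1/2}$. Therefore
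\begin{equation}
|\langle\{D_\al,\cB_\al\}\rangle-K|\lesssim(\Xi\Lambda)^{1/4}K^{1/2}+\Xi .\label{est1}
\end{equation}

In $\{\Phi_\al,\cB_\al\}$, the part containing a momentum cancels in the sum over $\al$, since ${\rm tr}\,\gamma^{IJ}\gamma^K=0$. What remains is a bounded number of terms $\Tr(\theta u\theta'vX_J)$ and $\Tr(\theta X_Ju\theta'v)$, in either operator order. By eq.~(\ref{easy}),
\begin{equation}
\Big|\sum_\al\langle\{\Phi_\al,\cB_\al\}\rangle\Big|\lesssim\mu\nu.\label{est2}
\end{equation}

It remains to bound eq.~(\ref{BB}). We have $\eta_s=w_{st}P_t-\frac i2j_s$, where $j_s=\partial_tw_{st}$ has the matrix form
\[
j_I=-\sum_{(u,v)}\big[\Tr(u+v)\,uX_Iv+\Tr(X_Iu+X_Iv)\,uv\big].
\]
Now $\|w\|\le2/ab$, $\|uX_Iv\|_2^2\le\kappa/b$ and $\|uv\|_2^2\le\kappa/b^2$. Hence $\sum_s\|\eta_s\Psi\|^2\lesssim(K+\Lambda)/ab$.

The last term of eq.~(\ref{BB}) consists of the same four words as before, with $\psi_J$ replaced by $S\psi_JS'/ab$. Here $S,S'$ are the contractions $aR_a$ and $bR_b$, in either order. Apart from the factor $1/ab$, all four now have the form (\ref{word}), with $(A,W,V)$ equal to
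\[
(uX_JS,\,S'u^{1/2},\,v^{1/2}),\quad (S'X_Jv,\,u^{1/2},\,v^{1/2}S),\quad
(uS,\,S'X_Ju^{1/2},\,v^{1/2}),\quad (S'v,\,u^{1/2},\,v^{1/2}X_JS).
\]
For the first two, each bracket in eq.~(\ref{word}) is at most $\nu\kappa^{1/2}+\mu^{3/2}$. For the last two, $\|A\|_1\le\mu$ and $\|A\|_2\le\kappa^{1/2}$. One of $V^\dagger V$ and $WW^\dagger$ is then bounded by $R_a$ and the other by $bR_a$, so the product of the brackets is at most $4b\mu^2\kappa$. In every case the product is $\lesssim\Lambda$, and thus $\|\cB_\al\Psi\|^2\lesssim(K+\Lambda)/ab$.

We combine this with eqs.~(\ref{est1}) and (\ref{est2}), using $\langle\{Q_\al,\cB_\al\}\rangle\le2\|Q_\al\Psi\|\|\cB_\al\Psi\|$. The outcome is a local energy inequality with an absolute constant $C_1$,
\begin{equation}
K\le C_1\Big[\Big(\frac{\En[\Psi]\,(K+\Lambda)}{ab}\Big)^{1/2}+(\Xi\Lambda)^{1/2}+\mu\nu\Big].\label{local}
\end{equation}
In particular, suppose that $C_1[(\Xi\Lambda)^{1/2}+\mu\nu]\le K/2$ and $\Lambda\le C_2K$. Then
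\begin{equation}
\En[\Psi]\gtrsim abK/(1+C_2).\label{energy}
\end{equation}

The scales $a$ and $b$ must be adapted to the configuration. As in \cite{mur2}, we use the localization formula\cite{cfks}: for real functions with $\sum_j\chi_j^2=1$,
\begin{equation}
\sum_j\En[\chi_j\Psi]=\En[\Psi]+\tfrac12\sum_j\|\,|\nabla\chi_j|\Psi\|^2 .\label{ims}
\end{equation}
It follows from $[Q_\al,\chi]=-i\psi_s\partial_s\chi$. The traces we need vary slowly, since for $\lambda>0$
\begin{equation}
|\nabla\Tr R_c^\lambda|^2\le4\lambda^2\Tr R_c^{2\lambda+1}\le(4\lambda^2/c)\,(\Tr R_c^\lambda)^2 .\label{grad}
\end{equation}

Put $\rho=r^2$. We shall choose absolute constants $\delta\le\frac14$, $\omega\ge4$ and $q_0\ge1$, in that order. Using smooth partitions of unity that are periodic in the logarithms of the traces, cut an arbitrary smooth $\Psi$ of compact support into pieces on which
\[
m\le\Tr R_\rho\le2m,\qquad k\le\Tr R_\rho^2\le2k .
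\]
On each nonzero piece $m/k\ge\rho/2$. Set $b=\omega m/k$, so that $b\ge2\rho$, and cut again so that
\[
m'\le\Tr R_b\le2m',\qquad z\le\Tr R_b^{1/2}\le2z .
\]
By eqs.~(\ref{ims}) and (\ref{grad}), the total energy cost of these cuts is $\lesssim\|\Psi\|^2/\rho$. Comparing the functions of each eigenvalue gives
\begin{equation}
2z\ge\sqrt b\,m',\qquad 2bm'\ge\rho m,\qquad
\Tr R_\rho^{1/2}\le2z+2\sqrt b\,m .\label{rel}
\end{equation}
We claim that every normalized piece with $mk\ge q_0$ has energy $\gtrsim\rho^2m^3$. There are two cases.

Suppose first that $m'<\delta m$. Take $a=b$, $\mu=2m'$, $\nu=2z$ and $\kappa=\mu/b$. Since
\[
\Tr R_\rho R_b=\frac{\Tr R_\rho-\Tr R_b}{b-\rho}\ge\frac m{2b},
\]
eq.~(\ref{hardy}) gives $K\ge z^2m/b$. By eq.~(\ref{rel}),
\[
\Xi\le\Lambda\lesssim z^2m'/b\le\delta K,\qquad
\mu\nu\lesssim z^2/\sqrt b\le(\omega/mk)^{1/2}K .
\]
So eq.~(\ref{energy}) applies if $\delta$ and $\omega/q_0$ are small enough. This fixes $\delta$. The energy is then $\gtrsim b^2K\ge bz^2m\gtrsim b^2m'^2m\gtrsim\rho^2m^3$.

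Suppose instead that $m'\ge\delta m$. Then $\sqrt b\,m\le2z/\delta$, and we may take $a=\rho$, $\mu=2m$, $\kappa=2k$ and $\nu=6z/\delta$. Now eq.~(\ref{hardy}) gives $K\ge2kz^2$. Using $m=kb/\omega$ and $mk\ge1$,
\[
\Xi\lesssim\frac K{\omega\delta^2},\qquad \Lambda\lesssim\frac K{\delta^2},\qquad
\mu\nu\lesssim\frac K{\delta^2k\sqrt b}\le\frac K{\delta^2\sqrt\omega}.
\]
So eq.~(\ref{energy}) applies if $\omega$ is large enough. This fixes $\omega$, and we then fix $q_0$ as the first case requires. The energy is $\gtrsim\rho bkz^2\gtrsim\rho b^2km^2\gtrsim\rho^2m^3$, which proves the claim.

Define the smoothed charge
\begin{equation}
q_x=\Tr\Big(\frac{r^2}{\Delta_x+r^2}\Big)^2\ge\frac{n(x,r)}4 .
\end{equation}
On each piece, $q_x\le2\rho m$ and $q_x\le2\rho^2k$. If $mk\ge q_0$, the claim shows that $q_x^3$ is at most a constant times $\rho$ times the energy of the normalized piece. Otherwise $q_x^2\le4q_0r^6$, and we use only that the energy is nonnegative. Summing over the pieces, we arrive at
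\begin{equation}
\langle\Psi,q_x^3\Psi\rangle\le C_3\big[(1+r^9)\|\Psi\|^2+r^2\En[\Psi]\big].\label{q}
\end{equation}
Since $q_x\le N$, this extends to all states of finite energy, and by averaging to mixed states. It proves eq.~(\ref{main}) for U($N$).

If $|x-x'|\le r$, then $\Delta_{x'}+r^2\le3(\Delta_x+r^2)$, so $q_{x'}\ge q_x/9$ by the min--max principle. Given an SU($N$) state, multiply it by a wave packet that confines the centre of mass within distance $r$ of the origin. This adds an energy $\lesssim1/Nr^2$ and lowers $q_x$ by at most a factor of $9$. Hence eq.~(\ref{q}) also holds for SU($N$), after enlarging $C_3$.

To treat all balls at once, let $\bar q$ be the maximum of $q_x$ over the lattice $(r/2){\mathbb Z}^9$. Then $\sup_xn(x,r)\le36\bar q$. If $q_x\ge1$, then $\Delta_x$ has an eigenvalue at most $r^2\sqrt N$, so each $x_I$ lies within $rN^{1/4}$ of an eigenvalue of $X_I$. Thus at most ${\cal N}=(5N^2)^9$ lattice points have $q_x\ge1$. Note also that $|\nabla q_x|^2\le16q_x/r^2$, by the first inequality in eq.~(\ref{grad}).

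For a small $\varepsilon>0$, put
\[
F_x=\min\{1,(q_x-1)_+\}\,e^{\varepsilon q_x^2},\qquad F_*=\sqrt{\cal N},\qquad
\chi_j=F_j\Big/\Big(F_*^2+\sum_xF_x^2\Big)^{1/2},
\]
where $j$ runs over $*$ and the lattice points. These functions satisfy $r^2\sum_j|\nabla\chi_j|^2\lesssim1+\varepsilon^2\sum_xq_x^3\chi_x^2$. Apply eq.~(\ref{q}) to each $\chi_x\Psi$ and sum with eq.~(\ref{ims}). For a small absolute $\varepsilon$ the gradient term is absorbed, and
\[
\Big\langle\sum_xq_x^3\chi_x^2\Big\rangle\lesssim1+r^9+r^2E .
\]
If $\bar q\ge2$ and $e^{3\varepsilon\bar q^2/2}\ge2{\cal N}$, the points with $q_x\ge\bar q/2$ carry at least half of $\sum_j\chi_j^2$. The sum above is then at least $\bar q^3/16$. Otherwise $\bar q^2\lesssim\log2N$. This proves eq.~(\ref{sup}), with $\bar q$ in place of $\sup_xn$.

The tail bound follows by Agmon's method\cite{agmon}. Let $\Omega$ be a normalized eigenstate of energy $E$, and let $F=e^{\varepsilon q_x^2}$, which is bounded. Then
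\[
\En[F\Omega]=E\|F\Omega\|^2+\tfrac12\|\,|\nabla F|\Omega\|^2,\qquad
|\nabla F|^2\le64\varepsilon^2q_x^3F^2/r^2 .
\]
Choose $64C_3\varepsilon^2\le1$ and put $q_*^3=2C_3(1+r^9+r^2E)$. Eq.~(\ref{q}) applied to $F\Omega$ gives $\langle(q_x^3-q_*^3)F^2\rangle\le0$. For $t\ge2q_*$ it follows that
\[
{\rm Prob}(q_x\ge t)\le\frac{q_*^3}{t^3-q_*^3}\,e^{-2\varepsilon(t^2-q_*^2)}\le e^{-\varepsilon t^2}.
\]
This is eq.~(\ref{tail}). The same argument applies to $\bar q$, which obeys the same gradient bound almost everywhere. The proof of the result is complete. In particular, it applies with $E=0$ to the threshold bound state, whose existence and uniqueness are proved in \cite{openai}.

The energy term in eq.~(\ref{main}) cannot be improved. Take the lowest Dirichlet eigenfunction of the ball $\Tr\Delta_0\le Nr^2/2$ in ${\mathbb R}^{9N^2}$. Multiply it by the Fock vacuum of the eight complex matrices $\theta_{2j-1}+i\theta_{2j}$. This state is gauge invariant, and it has $n(0,r)\ge N/2$ with certainty. Its kinetic energy is $\lesssim N^4/(Nr^2)$, and the Yukawa term averages to zero because it is odd in $X$. The squared structure constants sum to $2N(N^2-1)$, so averaging over the sphere gives a potential energy $\lesssim Nr^4$. For $r^3\le N$ the total is $\lesssim N^3/r^2$. Together with eq.~(\ref{main}), this determines the least energy needed to place half of the branes in the ball. It is of order $N^3/r^2$ whenever $N$ and $N/r^3$ exceed a fixed constant.

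In string units, our result says that a cluster of $n$ D0branes, with $n$ above a fixed constant, has a charge radius at least of order
\begin{equation}
r_c(n)\propto\sqrt{\al'}\,(gn)^{1/3}.
\end{equation}
Confining it to a smaller radius $r$ requires $E\gtrsim g\sqrt{\al'}\,n^3/r^2$, whatever the other branes do. For $n\sim N$ this recovers the scaling found in \cite{pol,lin,mur1,mur2}, though without their explicit constants. For $n\ll N$ those bounds give no information.

For small $gN$, the radius $r_c(N)$ is far below the value $\sqrt{\al'}(gN)^{1/9}$ proposed in \cite{gp}. The trial state above reaches $r_c(N)$ with an energy of order $N^2(gN)^{1/3}/\sqrt{\al'}$. At fixed $N$ this vanishes with $g$, so the matrix description is reliable. There is thus no barrier at the larger radius, in agreement with the scattering analysis of \cite{dkps}.

We have not proved that the term $r^9$ in eq.~(\ref{main}) is optimal. That would require states of radius comparable to $r_c(n)$ whose energy is much smaller than the cost just found. We expect it to be optimal, since $r_c$ is the scale beyond which perturbation theory on the Coulomb branch becomes valid\cite{imsy}. We also make no claim about the charge distribution seen by supergravity, which need not count the zero point spreading included in $n(x,r)$.

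Our proof covers only $p=0$. For $p=1,2$ one may regard $N$ D$p$branes on a torus as a periodic array of D0branes, and count the images inside a ball. This suggests a radius $\sqrt{\al'}(gN)^{1/(3-p)}$. The counting is only heuristic, because $\Delta_x$ is ultraviolet divergent in the world-volume field theory. Extending eq.~(\ref{local}) to that case requires a renormalized definition of the charge in a ball.

\end{document}
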